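\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ui}{{\underline{i}}}
\newcommand{\uj}{{\underline{j}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\title{A short proof of Birkbeck's theorem on $2$-adic slopes over $\QQ(\sqrt{5})$}
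\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no machine computation, of Birkbeck's formula for the slopes of $U_2$ on overconvergent Hilbert modular forms of level $U_0(4)$ over $\QQ(\sqrt5)$. Once the variables are rescaled by $\sqrt2$, the operator is a diagonal matrix times a matrix congruent to a permutation matrix, and the slopes follow from this congruence.
\end{abstract}

\maketitle

\section{Introduction}

The slopes of a space of overconvergent modular forms are the $p$-adic valuations of the non-zero eigenvalues of the compact operator $U_p$. Near the boundary of weight space they follow simple patterns. Buzzard and Kilford \cite{BK} found an arithmetic progression for $p=2$ and tame level one, and Liu--Wan--Xiao \cite{LWX} obtained finite unions of progressions for definite quaternion algebras over $\QQ$.

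For Hilbert modular forms, Johansson--Newton \cite{JN} adapted the method of \cite{LWX} to totally split primes. For general unramified primes, Birkbeck \cite{Bexp} conjectured that the slopes are generated by classical slopes of small weight. In \cite{B} he determined all the slopes in an inert example: the field is $\QQ(\sqrt5)$, the prime is $2$, the level is $U_0(4)$, and the nebentypus is a quadratic character $\chi$ of conductor $4$. The purpose of this note is to give a simpler proof of his result, which we state in closed form.

\begin{thm*}
Let $n_1,n_2$ be odd integers. Counted with multiplicity, the slopes of the normalised operator $U_2$ on overconvergent forms of level $U_0(4)$ and weight $[n_1,n_2]\chi$ are
\[
2\lfloor a/2\rfloor+2\lfloor b/2\rfloor+2,\qquad a,b\in\ZZ_{\ge0},\quad a-b\equiv n_2-n_1 \bmod 3 .
\]
In particular, for all $n_1,n_2$ the slopes which occur are the positive even integers. The multiset of slopes is an explicit union of translates of the classical slopes in parallel weight $3$, for $\chi$ and its cubic twists.
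\end{thm*}

This is the multiset of \cite[Theorem 3.17 and Table 1]{B}, and Theorem \ref{thm:main} gives it in that form too. Two points in the wording of \cite{B} need adjusting: the multiplicities depend on whether $3$ divides $n_1-n_2$, and one row of Table 1 there is labelled by a weight in which there are no non-zero forms. See Remark \ref{rmrk:wording}.

The proof in \cite{B}, which is the only earlier one we know, obtains the double cosets, the matrices defining $U_2$ and the classical slopes by computer. It then writes each entry of $U_2$ in terms of binomial sums, extracts a block diagonal submatrix, and compares the two Newton polygons by searching for the subsets and permutations that contribute most to the characteristic power series. Here the computer is replaced by the quaternion $(\sqrt5+\mathbf i+\mathbf j+\mathbf k)/2$, which has norm $2$. The formulae for the entries are replaced by one expansion to second order (Proposition \ref{prop:cong}). The search is replaced by the fact that, in an unramified extension of $\QQ_2$, an element of valuation at least $-1/2$ is integral (Section \ref{sec:proof}). The argument quotes only the class number and unit group of the icosian ring, and Serre's formula for a Fredholm determinant.

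Several ideas come from earlier work. The permutation $\sigma$ below is implicit in Birkbeck's choice between the diagonal and anti-diagonal entries of his blocks \cite[Sections 3 and 4]{B}. The passage from principal minors to the Newton polygon follows Buzzard--Calegari \cite[Lemma 5]{BC}, who work in a rescaled basis with a diagonal matrix times a matrix congruent to the identity. The description of double cosets by a projective line is Demb\'el\'e's \cite{Dem}. Explicit slope calculations on a definite quaternion algebra go back to Jacobs \cite{Jac}, whose example over $\QQ$ was redone by hand by Wan--Xiao--Zhang \cite{WXZ}. Our twists by the Teichm\"uller character are also modelled on \cite{WXZ}.

\section{Background}

Let $F=\QQ(\sqrt5)$ and let $D=F\oplus F\mathbf i\oplus F\mathbf j\oplus F\mathbf k$ be Hamilton's quaternions over $F$, which ramify at no finite place. We adopt the convention of \cite{B} that slopes of Hilbert modular forms are those of the corresponding spaces of forms on $D$. This convention comes from the overconvergent Jacquet--Langlands correspondence \cite[Theorem 1]{BJL}, of which we make no other use.

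Write $D_f^\times$ for the group of finite ideles of $D$. We need the following classical facts (see \cite[Section 3]{Dem}): $D$ has class number one, and every maximal order is conjugate to the icosian ring, whose units of norm one form the binary icosahedral group. Totally positive units of $F$ are squares, so every maximal order $\OO_D$ satisfies
\begin{equation}\label{eq:icosian}
D_f^\times=D^\times\widehat{\OO}_D^\times,\qquad \OO_D^\times/\OO_F^\times\cong A_5 .
\end{equation}

\begin{nota}
Let $K=F\otimes\QQ_2$, the unramified quadratic extension of $\QQ_2$, with conjugation $z\mapsto\ov z$ and $\val(2)=1$. Put $\phi=(1+\sqrt5)/2$. Let $\zeta$ be the generator of $\mu_3\subset K^\times$ with $\zeta\equiv\phi \bmod 2$, and set
\[
\delta=1+2\zeta,\qquad \theta=\phi+\zeta^2 .
\]
Then $\delta^2=-3$, $\ov\delta=-\delta$ and $\delta\equiv\theta\equiv1\bmod 2$.

Define $\chi:\OO_K^\times\to\{\pm1\}$ by $\chi(z)\equiv z\ov z\bmod 4$. Then $\chi(-1)=\chi(\zeta)=1$ and $\chi(\phi)=\chi(\delta)=-1$. As $-1$ and $\phi$ generate $(\OO_K/4)^\times$, this is the character used in \cite{B}.
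\end{nota}

We choose a splitting of $D$ at $2$ which makes $\mathbf i+\mathbf j+\mathbf k$ diagonal. For $t\in\mu_3$ let
\[
q_t=\frac1\delta\begin{pmatrix}-1&t\\ 2t^{-1}&1\end{pmatrix}.
\]
These matrices have trace $0$ and determinant $1$, so $q_t^2=-1$, and multiplying out gives $q_1q_\zeta=q_{\zeta^2}$. We may therefore identify $D\otimes_FK$ with $M_2(K)$ by $(\mathbf i,\mathbf j,\mathbf k)=(q_1,q_\zeta,q_{\zeta^2})$. Then $\mathbf i+\mathbf j+\mathbf k=\diag(\delta,-\delta)$, so
\[
\rho:=\frac{-1+\mathbf i+\mathbf j+\mathbf k}{2}=\begin{pmatrix}\zeta&0\\0&\zeta^2\end{pmatrix},
\qquad
\pi:=\phi+\rho=\begin{pmatrix}2/\theta&0\\0&\theta\end{pmatrix},
\]
where we used $\det\pi=\phi^2-\phi+1=2$.

Let $\OO_D$ be the order which is $M_2(\OO_K)$ at $2$ and agrees with $\OO_F[\mathbf i,\mathbf j]$ at all other primes. It is maximal, since the discriminant of $\OO_F[\mathbf i,\mathbf j]$ is a power of $2$, and it contains $\rho$, $\pi$ and the $q_t$. Let $U_0(4)\subset\widehat{\OO}_D^\times$ be the subgroup of elements which are upper triangular modulo $4$. Any other maximal order with a compatible splitting at $2$ is conjugate to ours by an element of $D_f^\times$. Right translation by that element identifies the spaces and operators below, so our choices lose no generality.

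\begin{defn}
Let $n_1,n_2$ be odd integers, and choose $v_1,v_2\in\ZZ$ with $n_1+2v_1=n_2+2v_2=:r$. We call these data, together with $\chi$, the weight $\kappa=[n_1,n_2]\chi$. The usual weight is $(n_1+2,n_2+2)$. Suppose that $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in M_2(\OO_K)$ has $\det\gamma\neq0$, $2\mid c$ and $2\nmid d$. For $h\in K\langle X,Y\rangle$ put
\begin{equation}\label{eq:action}
h|\gamma=\chi(d)\det(\gamma)^{v_1}\det(\ov\gamma)^{v_2}(cX+d)^{n_1}(\ov cY+\ov d)^{n_2}\,h(\gamma X,\ov\gamma Y),
\end{equation}
where matrices act on $X$ and $Y$ by M\"obius transformations. The rule $(h|\gamma)|\gamma'=h|\gamma\gamma'$ holds whenever the factors $\chi(d)$ multiply. In particular it holds if $4\mid c$, or if $\gamma'$ is diagonal.
\end{defn}

\begin{defn}
An overconvergent form of weight $\kappa$ and level $U_0(4)$ is a function $f:D^\times\backslash D_f^\times\to K\langle X,Y\rangle$ with $f(gu)=f(g)|u$ for $u\in U_0(4)$, where $u$ acts through its component at $2$. We write $S^\dagger_\kappa$ for the space of these forms. When $n_1,n_2>0$, a form is classical if its values are polynomials of degree at most $n_1$ in $X$ and at most $n_2$ in $Y$. The normalised Hecke operator is
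\[
(U_2^0f)(g)=2^{-v_1-v_2}\sum_{\alpha\in\{0\}\cup\mu_3}f(gu_\alpha^{-1})|u_\alpha,
\qquad u_\alpha=\begin{pmatrix}2&0\\4\alpha&1\end{pmatrix},
\]
where $u_\alpha$ is regarded as an idele which is trivial away from $2$.
\end{defn}

\begin{prop}\label{prop:space}
The map $f\mapsto f(1)$ identifies $S_\kappa^\dagger$ with the closed span of the monomials $X^aY^b$ indexed by
\[
B_\kappa=\{(a,b)\in\ZZ_{\ge0}^2 : a-b\equiv n_2-n_1 \bmod 3\}.
\]
\end{prop}

\begin{proof}
Let $G=\OO_D^\times/\OO_F^\times\cong A_5$. The reduction map $G\to\PGL_2(\FF_4)$ does not kill $\rho$. It is therefore an isomorphism, because $G$ is simple and both groups have order $60$. The twelve elements $\rho^s$ and $\rho^sq_t$ reduce to the twelve upper triangular elements of $\PGL_2(\FF_4)$, and among them only the $\rho^s$ are upper triangular modulo $4$. So the point $[1:0]$ of $\PP^1(\OO_K/4)=\widehat{\OO}_D^\times/U_0(4)$ has stabiliser $\langle\rho\rangle$ in $G$. Its orbit has $20$ elements, and is thus the whole projective line. With \eqref{eq:icosian} this gives
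\[
D_f^\times=D^\times U_0(4),\qquad D^\times\cap U_0(4)=\OO_F^\times\langle\rho\rangle .
\]
Hence $f\mapsto f(1)$ is an isomorphism onto the invariants of $\OO_F^\times\langle\rho\rangle$ in $K\langle X,Y\rangle$. A unit $\epsilon\in\OO_F^\times$ acts by $\chi(\epsilon)(\epsilon\ov\epsilon)^r$, which is $1$ as $r$ is odd. The element $\rho$ multiplies $X^aY^b$ by $\zeta^{n_2-n_1-a+b}$.
\end{proof}

\begin{prop}\label{prop:U}
Under this identification, $U_2^0$ is the restriction of the operator $U=\Delta\circ R$ on $K\langle X,Y\rangle$, where
\[
Rh=\frac12\Big(h+\sum_{t\in\mu_3}h|q_t\Big),\qquad \Delta h=2^{1-v_1-v_2}\,h|\pi .
\]
The operator $\Delta$ multiplies $X^aY^b$ by a scalar of valuation $a+b+1$.
\end{prop}

\begin{proof}
Put $g_0=\pi$, and $g_{1/t}=q_t\pi$ for $t\in\mu_3$. These elements of $\OO_D$ have reduced norm $2$, so they are units away from $2$. At $2$ we have
\[
g_0u_0^{-1}=\begin{pmatrix}\theta^{-1}&0\\0&\theta\end{pmatrix},\qquad
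g_{1/t}u_{1/t}^{-1}=\frac1\delta\begin{pmatrix}-\theta^{-1}-2\theta&t\theta\\ 2t^{-1}(\theta^{-1}-\theta)&\theta\end{pmatrix}.
\]
Since $\theta\equiv1\bmod2$, it follows that $g_\alpha u_\alpha^{-1}\in U_0(4)$ for all four $\alpha$. Thus
\[
f(u_\alpha^{-1})|u_\alpha=f(g_\alpha u_\alpha^{-1})|u_\alpha=f(1)|g_\alpha .
\]
Summing over $\alpha$ gives the first claim, because $\pi$ is diagonal and so $h|q_t\pi=(h|q_t)|\pi$. The second claim follows from \eqref{eq:action}, as $\pi X=2X/\theta^2$ and $\ov\pi Y=2Y/\ov\theta^{\,2}$.
\end{proof}

Since $2R$ preserves $\OO_K\langle X,Y\rangle$, this also shows that $U$ is compact.

\section{Slopes}

We first show that in suitable coordinates $R$ reduces to a permutation of the monomials.

\begin{nota}
\begin{enumerate}
\item For $\ui=(a,b)\in\ZZ_{\ge0}^2$ put $|\ui|=a+b$. Let $e(\ui)$ be $1$ if $a,b$ are both even, $-1$ if they are both odd, and $0$ otherwise. Set
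\[
\sigma(\ui)=\ui+e(\ui)\cdot(1,1),\qquad
\lambda(\ui)=|\ui|+1+e(\ui)=2\lfloor a/2\rfloor+2\lfloor b/2\rfloor+2 .
\]
Then $\sigma$ is an involution which preserves $\lambda$ and $B_\kappa$, and $e\circ\sigma=-e$.
\item Let $\varpi=\sqrt2$, and extend $R$ linearly to coefficients in $K(\varpi)$. Put $x=\varpi X$ and $y=\varpi Y$. Let $M_{\ui,\uj}$ be the coefficient of $x^{i_1}y^{i_2}$ in $R(x^{j_1}y^{j_2})$.
\item For a matrix $A$ indexed by $\ZZ_{\ge0}^2$ and a finite set $J$ of indices, $[A]_J=\det(A_{\ui,\uj})_{\ui,\uj\in J}$. The matrices of $U$ and $R$ are taken with respect to the monomials in $X,Y$.
\end{enumerate}
\end{nota}

\begin{prop}\label{prop:cong}
The matrix $M$ is integral, and is congruent modulo $\varpi$ to the permutation matrix of $\sigma$.
\end{prop}

\begin{proof}
Substituting $q_t$ into \eqref{eq:action}, and using $\ov t=t^{-1}$, we get
\[
x^ay^b|q_t=\xi\,(-1)^{a+b}\,x^ay^b\,P(x/t,ty),
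\]
where $\xi=\chi(\delta)\delta^{-n_1}(-\delta)^{-n_2}=(-3)^{-(n_1+n_2)/2}\equiv1\bmod4$ and
\[
P(x,y)=(1+\varpi x)^{n_1-a}(1-\varpi/x)^a\,(1+\varpi y)^{n_2-b}(1-\varpi/y)^b .
\]
Expand $P$ by the binomial series, whose coefficients are integers for exponents of either sign. Modulo $\varpi^3$, only monomials $x^ly^m$ with $|l|+|m|\le2$ appear. Summing $P(x/t,ty)$ over $t$ multiplies $x^ly^m$ by $3$ if $l\equiv m\bmod 3$, and kills it otherwise. So only $1$, $xy$ and $(xy)^{-1}$ survive. Their coefficients in $P$ modulo $\varpi^3$ are
\[
1-2a(n_1-a)-2b(n_2-b),\qquad 2(n_1-a)(n_2-b),\qquad 2ab .
\]
As $n_1,n_2$ are odd, these are congruent to $1$, $2(a+1)(b+1)$ and $2ab$ modulo $4$. Also $3\xi(-1)^{a+b}\equiv2(a+b)-1\bmod4$. Adding $x^ay^b$ to the sum over $t$ and dividing by $2$, we obtain
\[
R(x^ay^b)\equiv x^ay^b\Big((a+b)+(a+1)(b+1)\,xy+ab\,(xy)^{-1}\Big)\bmod\varpi .
\]
Exactly one of the three coefficients is odd: the first if $e(a,b)=0$, the second if $e(a,b)=1$, and the third if $e(a,b)=-1$.
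\end{proof}

\begin{exmp}
In weight $[1,1]\chi$ the same calculation gives $R(1)=-xy$ and $R(xy)=-1$ exactly. On these two monomials $\Delta$ has valuations $1$ and $3$. As $R$ exchanges them, both slopes of $U$ on their span equal the average, $2$. In general $\lambda$ is the average of the valuations of $\Delta$ over an orbit of $\sigma$.
\end{exmp}

The next lemma says that the entries of $M$ which are divisible by $\varpi$ do not disturb this picture. Its proof is given in Section \ref{sec:proof}.

\begin{lem}\label{lem:key}
For every finite $J\subset\ZZ_{\ge0}^2$ we have $\val([U]_J)\ge\sum_{\ui\in J}\lambda(\ui)$, with equality if $\sigma(J)=J$.
\end{lem}

\begin{cor}\label{cor:NP}
Let $B\subset\ZZ_{\ge0}^2$ be stable under $\sigma$, and suppose that $U$ preserves the closed span $V$ of the monomials indexed by $B$. Then the slopes of $U$ on $V$ are the $\lambda(\ui)$ for $\ui\in B$.
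\end{cor}

\begin{proof}
By Serre's formula for a compact operator in an orthonormal basis \cite[Proposition 7]{Ser},
\[
\det(1-TU\mid V)=\sum_{N\ge0}c_NT^N,\qquad c_N=(-1)^N\sum_{J\subset B,\ \#J=N}[U]_J .
\]
The function $\lambda$ takes each value finitely often, so we may list its values on $B$ as $\lambda_1\le\lambda_2\le\cdots$. Lemma \ref{lem:key} gives $\val(c_N)\ge\lambda_1+\dots+\lambda_N$. Suppose that $\lambda_N<\lambda_{N+1}$ or $N=\#B$. Then $\{\ui\in B:\lambda(\ui)\le\lambda_N\}$ is the only subset of size $N$ on which the sum of $\lambda$ is minimal. It is stable under $\sigma$, so $\val(c_N)=\lambda_1+\dots+\lambda_N$. Thus the Newton polygon lies on or above the polygon with slopes $\lambda_1,\lambda_2,\dots$ and passes through all its vertices. By convexity the two coincide.
\end{proof}

The corollary also gives the classical slopes in parallel weight $3$. Let $\omega:K^\times\to\mu_3$ be the Teichm\"uller character, with $\omega(2)=1$. For $s\in\ZZ/3$, define forms of weight $[1,1]\chi\omega^s$ by taking $n_1=n_2=1$ and multiplying \eqref{eq:action} by $\omega(d)^s\omega(\det\gamma)^s$. So the nebentypus is $\chi\omega^s$, and the determinant factor keeps the action of scalars unchanged.

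The extra factor is $1$ on scalars, on $\pi$ and on the $q_t$, and it is $\zeta^{-s}$ on $\rho$. The proofs of Propositions \ref{prop:space} and \ref{prop:U} therefore identify the classical forms of this weight with the span of the $X^aY^b$ with $a,b\in\{0,1\}$ and $b-a\equiv s\bmod 3$, and the Hecke operator is still $U$. Corollary \ref{cor:NP} gives the multiset $\Cl_s$ of slopes on this space.

\begin{center}
\smallskip
\begin{tabular}{|c|c|c|}
\hline
Weight & Basis & Slopes\\ \hline
$[1,1]\chi$ & $1,\ XY$ & $\Cl_0=\{2,2\}$\\
$[1,1]\chi\omega$ & $Y$ & $\Cl_1=\{2\}$\\
$[1,1]\chi\omega^2$ & $X$ & $\Cl_2=\{2\}$\\ \hline
\end{tabular}
\smallskip
\end{center}

\begin{nota}
\begin{enumerate}
\item Write $\Sl^\dagger(\kappa)$ for the multiset of slopes of $U_2^0$ on $S_\kappa^\dagger$. Unions of multisets add multiplicities, and $\Sl+N$ is the translate of $\Sl$ by $N$.
\item Following \cite{B}, run through $B_\kappa$ in graded lexicographic order, pairing each index $(a,b)$ not yet used with $(a+1,b+1)$. Let $I_\kappa$ be the set of first members of the pairs.
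\item Put $\Sl_{a,b}=\{2,2\}$ if $a,b$ are both even, and $\Sl_{a,b}=\{1,3\}$ otherwise. These are the two multisets in \cite[Table 1]{B}.
\end{enumerate}
\end{nota}

\begin{thm}\label{thm:main}
For all odd integers $n_1,n_2$, the slopes in weight $\kappa=[n_1,n_2]\chi$ are
\begin{align}
\Sl^\dagger(\kappa)&=\{\lambda(\ui):\ui\in B_\kappa\}\label{eq:closed}\\
&=\bigcup_{(a,b)\in I_\kappa}\big(\Sl_{a,b}+a+b\big)\label{eq:pairs}\\
&=\bigcup_{l,m\ge0}\big(\Cl_{n_1-n_2+2l-2m}+2l+2m\big).\label{eq:classical}
\end{align}
\end{thm}

\begin{proof}
Formula \eqref{eq:closed} is Corollary \ref{cor:NP} for $B=B_\kappa$. The other two regroup its terms.

The set $B_\kappa$ is a union of half-lines in the direction $(1,1)$, each starting on an axis, and the pairing matches consecutive points on each of them. So $I_\kappa$ consists of the $(a,b)\in B_\kappa$ with $\min(a,b)$ even. On the pair $(a,b),(a+1,b+1)$, the values of $\lambda$ are $a+b+2$ twice if $a,b$ are both even, and $a+b+1$, $a+b+3$ otherwise. This is \eqref{eq:pairs}.

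Next write $\ui=(2l+a,2m+b)$ with $a,b\in\{0,1\}$. Then $\lambda(\ui)=2+2l+2m$, and $\ui\in B_\kappa$ if and only if $b-a\equiv n_1-n_2+2l-2m\bmod3$. Comparing with the table gives \eqref{eq:classical}.
\end{proof}

\begin{rmrk}\label{rmrk:wording}
Formula \eqref{eq:pairs} is \cite[Theorem 3.17]{B}, with the values from Table 1 of that paper inserted. We add two comments on the way the result is worded there.
\begin{enumerate}
\item By \eqref{eq:classical}, the set of slopes is $\{2,4,6,\dots\}$, independently of the $n_i$. The multiplicities depend only on whether $n_1\equiv n_2\bmod3$, as one sees by exchanging $a$ and $b$. They begin $2,2,4,6,6,8$ if this congruence holds and $1,3,4,5,7,8$ if it does not. The independence of the $n_i$ announced in \cite{B} has to be understood in this sense. The same dependence enters Theorem 3.17 there through $I_\kappa$.
\item In \cite{B} the multiset $\{1,3\}$ is labelled as the classical slopes of weight $[1,1]\chi\tau^3$, where $\tau$ is a projection of $\OO_K^\times$ onto its torsion subgroup $\mu_6$. Since $\tau^3(-1)=-1$, the scalar $-1\in D^\times\cap U_0(4)$ acts by $-1$ in that weight, so the space as defined is zero. We therefore read that label as a name for the tabulated multiset, which is how the proof in \cite{B} uses it. The assertion that classical slopes of parallel weight $3$ and nebentypus $\chi\tau^n$ determine all the slopes holds in the form \eqref{eq:classical}, because on $\OO_K^\times$ the powers of $\omega$ are the even powers of $\tau$.
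\end{enumerate}
\end{rmrk}

\section{Proof of Lemma \ref{lem:key}}\label{sec:proof}

We combine Proposition \ref{prop:cong} with the fact that $R$ is defined over $K$, where valuations are integers.

\begin{proof}[Proof of Lemma \ref{lem:key}]
We have $M_{\ui,\uj}=\varpi^{|\uj|-|\ui|}R_{\ui,\uj}$ with $R_{\ui,\uj}\in K$. In particular $[M]_J=[R]_J$. Define a matrix $W$ by
\[
W_{\ui,\uj}=\varpi^{-e(\ui)-e(\uj)}M_{\ui,\uj},
\]
so that $[M]_J=[W]_J\prod_{\ui\in J}2^{e(\ui)}$. By Proposition \ref{prop:U},
\[
\val([U]_J)=\sum_{\ui\in J}(|\ui|+1)+\val([M]_J)=\sum_{\ui\in J}\lambda(\ui)+\val([W]_J).
\]

For the inequality it is enough to show that $W$ is integral. The integers $|\ui|+e(\ui)$ and $|\uj|-e(\uj)$ are both odd, so $W_{\ui,\uj}$ is $R_{\ui,\uj}$ times an even power of $\varpi$, and lies in $K$. If $\ui=\sigma(\uj)$, then $e(\ui)+e(\uj)=0$ and $W_{\ui,\uj}=M_{\ui,\uj}$ is integral. Otherwise Proposition \ref{prop:cong} gives $\val(W_{\ui,\uj})\ge\frac12-1=-\frac12$, and since $W_{\ui,\uj}\in K$ this forces $\val(W_{\ui,\uj})\ge0$.

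Finally, suppose that $\sigma(J)=J$. Then $\sum_{\ui\in J}e(\ui)=0$, so $[W]_J=[M]_J$. By Proposition \ref{prop:cong} this is congruent modulo $\varpi$ to the sign of $\sigma$ on $J$. It is therefore a unit, and equality holds.
\end{proof}

\begin{thebibliography}{WXZ17}

\bibitem[Bir19]{BJL} C.~Birkbeck, \emph{The Jacquet--Langlands correspondence for overconvergent Hilbert modular forms}, Int. J. Number Theory \textbf{15} (2019); arXiv:1610.09711.

\bibitem[Bir20]{B} C.~Birkbeck, \emph{$2$-adic slopes of Hilbert modular forms over $\QQ(\sqrt5)$}, Bull. London Math. Soc. \textbf{52} (2020), 716--729. Statement numbers refer to arXiv:1811.04799.

\bibitem[Bir21]{Bexp} C.~Birkbeck, \emph{Slopes of overconvergent Hilbert modular forms}, Exp. Math. \textbf{30} (2021), 295--314.

\bibitem[BC05]{BC} K.~Buzzard and F.~Calegari, \emph{Slopes of overconvergent $2$-adic modular forms}, Compos. Math. \textbf{141} (2005), 591--604; arXiv:math/0311364.

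\bibitem[BK05]{BK} K.~Buzzard and L.~J.~P.~Kilford, \emph{The $2$-adic eigencurve at the boundary of weight space}, Compos. Math. \textbf{141} (2005), 605--619.

\bibitem[Dem05]{Dem} L.~Demb\'el\'e, \emph{Explicit computations of Hilbert modular forms on $\QQ(\sqrt5)$}, Exp. Math. \textbf{14} (2005), 457--466.

\bibitem[Jac03]{Jac} D.~Jacobs, \emph{Slopes of compact Hecke operators}, PhD thesis, Imperial College London, 2003.

\bibitem[JN19]{JN} C.~Johansson and J.~Newton, \emph{Parallel weight $2$ points on Hilbert modular eigenvarieties and the parity conjecture}, Forum Math. Sigma \textbf{7} (2019), e27.

\bibitem[LWX17]{LWX} R.~Liu, D.~Wan and L.~Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. \textbf{166} (2017), 1739--1787.

\bibitem[Ser62]{Ser} J.-P.~Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69--85.

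\bibitem[WXZ17]{WXZ} D.~Wan, L.~Xiao and J.~Zhang, \emph{Slopes of eigencurves over boundary disks}, Math. Ann. \textbf{369} (2017), 487--537; arXiv:1407.0279.

\end{thebibliography}

\end{document}
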